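\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\tr{\mathrm{tr}}
\def\p{\partial}
\def\mh{\mathfrak{m}_{_H}}
\def\mb{\mathfrak{m}_{_B}}
\def\Sh{\Sigma_h}
\def\ep{\varepsilon}

\begin{document}

\title[Hawking mass and Bartnik mass of CMC surfaces]{A conformal proof of the Hawking mass and Bartnik mass estimates for CMC surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Miao, Wang and Xie on the Hawking mass and the Bartnik mass of a constant mean curvature sphere bounding a compact manifold with nonnegative scalar curvature. The proof uses a smooth asymptotically flat extension that is conformal to a half cylinder with minimal slices. The conformal factor solves a linear ordinary differential equation.
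\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a two-sphere in a Riemannian $3$-manifold, with induced metric $g$ and constant mean curvature (CMC) $H_o>0$. Set
$$
r_o=\sqrt{\frac{|\Sigma|}{4\pi}},\qquad \tau=\frac12 r_oH_o .
$$
The Hawking mass \cite{Hawking} of $\Sigma$ is then $\mh(\Sigma)=\frac{r_o}{2}(1-\tau^2)$. If the ambient scalar curvature is nonnegative and $\Sigma$ is stable, Christodoulou and Yau \cite{CY} showed that $\mh(\Sigma)\ge0$. Miao, Wang and Xie \cite{MWX} assumed instead that $\Sigma$ bounds a compact region. They obtained a lower bound for $\mh(\Sigma)$, together with an upper bound for the Bartnik mass $\mb(\Sigma)$, whose definition is recalled in Section \ref{sec-main}. The purpose of this paper is to give a simple proof of their theorem.

The bounds depend on a measure of the roundness of $g$ that goes back to Miao and Xie \cite{MX16}. Suppose the Gauss curvature $K_g$ is positive. Consider smooth paths of metrics $\{g(t)\}_{0\le t\le1}$ on $\Sigma$ such that
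\begin{equation}\label{eq-path}
g(0)=g,\quad g(1)\text{ is round},\quad K_{g(t)}>0,\quad \tr_{g(t)}g'(t)=0 .
\end{equation}
Mantoulidis and Schoen constructed such paths in the proof of \cite[Lemma 1.2]{MS}. For each path let
$$
\alpha=\frac14\max_{[0,1]\times\Sigma}|g'(t)|^2_{g(t)},\qquad
\beta=r_o^2\min_{[0,1]\times\Sigma}K_{g(t)},
$$
and let $\zeta_g$ be the infimum of $\left(\frac{\alpha}{2\beta}\right)^{1/2}$ over all of these paths.

\begin{thm}[{\cite[Theorem 1.3]{MWX}}]\label{thm-MWX}
Let $\Omega$ be a compact $3$-manifold with nonnegative scalar curvature. Let $\Sigma$ be a sphere component of $\p\Omega$ with $K_g>0$, whose outward mean curvature is a constant $H_o>0$. Assume that $\Sh=\p\Omega\setminus\Sigma$ is either empty or a minimal surface of least area among the surfaces in $\Omega$ that enclose it. Write $|\Sh|=4\pi r_h^2$, and let $\theta$ be the real root of
\begin{equation}\label{eq-cubic}
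\theta^3-\frac32\zeta_g\tau\,\theta^2-1=0 .
\end{equation}
\begin{enumerate}
\item[a)] If $\Sh=\emptyset$, then $\tau\le\theta$.
\item[b)] If $\Sh\ne\emptyset$, then $\tau^2+\frac{r_h}{r_o}\le\theta^2$.
\item[c)] In either case,
$$
\mb(\Sigma)\le\frac{r_o}{2}(\theta^2-\tau^2)=\frac{r_o}{2}(\theta^2-1)+\mh(\Sigma),
$$
and $\mb(\Sigma)\le Cr_o(1+\zeta_g\tau)\zeta_g\tau+\mh(\Sigma)$ for an absolute constant $C$.
\end{enumerate}
\end{thm}

We prove it in the following sharper form.

\begin{thm}\label{thm-main}
Theorem \ref{thm-MWX} holds with $C=\frac12$ and with $\theta$ replaced by
$$
\theta_o=1+\frac12\zeta_g\tau .
$$
Part {\rm c)} holds for every pair $(g,H_o)$ with $K_g>0$ and $H_o>0$, whether or not it arises from some $\Omega$.
\end{thm}

This implies Theorem \ref{thm-MWX}. Indeed, \eqref{eq-cubic} gives $\theta\ge1$, so
$$
\tfrac32\zeta_g\tau\,\theta^2=(\theta-1)(\theta^2+\theta+1)\le3\theta^2(\theta-1),
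$$
which says that $\theta_o\le\theta$.

The idea of the proof is as follows. When $r_o=1$, a path \eqref{eq-path} defines a cylinder $ds^2+g_s$ with minimal slices and nonnegative scalar curvature, which becomes round after a length just over $\zeta_g$. Because the slices are minimal, the linear function $u=1+\frac12\tau s$ is harmonic. Multiplying the metric by $u^4$ therefore keeps the scalar curvature nonnegative, and it gives the boundary the mean curvature $H_o$. On the round part of the cylinder, a solution of $4u''=u$ produces a Schwarzschild metric of mass $\frac12(u^2-4u'^2)$. We pass from $u''=0$ to $4u''=u$ by putting a cutoff function in the equation. At that point $u$ is close to $\theta_o$ and $2u'$ is close to $\tau$, so the mass is close to $\frac12(\theta_o^2-\tau^2)$.

\begin{remark}
The proof in \cite{MWX} starts from the collars of \cite{MX16}, which are modeled on Schwarzschild metrics of mass $m$. It determines their length by an implicit equation and analyzes the limit $m\to-\infty$. For c), it then attaches an end by the gluing result of Cabrera Pacheco, Cederbaum, McCormick and Miao \cite[Proposition 2.1]{CCMM}, which builds on \cite{MS}. The later collar constructions of Chau and Martens \cite{CM} and of Chau and Han \cite{CH}, which give different bounds, rely on the same gluing result. None of these steps is needed here.
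\end{remark}

\begin{remark}
The improvement from $\theta$ to $\theta_o$ is not new. The closest earlier work is that of Miao and Piubello \cite{MP}. Their Theorem 1.1 allows nonconstant mean curvature and $K_g\ge0$, and it implies c) with $\theta_o$. Their extension would also serve for a) and b). Following \cite{MX19}, they obtain it by solving a quasilinear parabolic equation of Bartnik and Shi--Tam type. They estimate its mass using the asymptotic analysis of \cite{ST} and a differential inequality for the total mean curvature. Their parametrization of the path already makes the square root of the area radius affine in a weighted length. Our contribution is to view this affine function as a harmonic conformal factor. In the CMC case, this reduces the construction of the whole extension, including its end, to one linear ordinary differential equation.
\end{remark}

\begin{remark}
Parts a) and b) are deduced, as in \cite{MX16,MWX}, from the positive mass theorem and the Riemannian Penrose inequality for manifolds with a corner (Theorem \ref{thm-corner}). These are the only results we quote in the proof, and c) uses neither. Some input of this kind is needed even for round $g$: applied to a large sphere in a manifold with a Schwarzschild end, a) and b) give back those two inequalities.
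\end{remark}

Section \ref{sec-main} contains the construction and the proof of Theorem \ref{thm-main}. In Section \ref{sec-app}, we recover the criteria of \cite{MWX} for the positivity of $\mh(\Sigma)$.

\section{Extensions with nonnegative scalar curvature}\label{sec-main}

Let $M=[0,\infty)\times\Sigma$ and $\Sigma_s=\{s\}\times\Sigma$, and let $P:M\to\Sigma$ be the projection. Mean curvatures of the slices $\Sigma_s$ are taken with respect to the direction of increasing $s$.

\begin{prop}\label{prop-ext}
Suppose $K_g>0$ and $H_o>0$. For each $\ep\in(0,1)$ there is a smooth metric $\gamma$ on $M$ such that
\begin{enumerate}
\item[(i)] $\gamma$ has nonnegative scalar curvature;
\item[(ii)] every $\Sigma_s$ has positive mean curvature, and $\Sigma_0$ has induced metric $g$ and mean curvature $H_o$;
\item[(iii)] $P:(M,\gamma)\to(\Sigma,g)$ does not increase the area of surfaces;
\item[(iv)] outside a compact set, $\gamma$ is a spatial Schwarzschild metric, whose mass $m_\ep$ tends to $\frac{r_o}{2}(\theta_o^2-\tau^2)$ as $\ep\to0$.
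\end{enumerate}
\end{prop}

\begin{proof}
Both $\tau$ and $\zeta_g$ are scale invariant, so we may assume $r_o=1$. Then $H_o=2\tau$. Let $L=\zeta_g+\ep$.

\medskip
\noindent\underline{Step 1.} \emph{The cylinder.}
By the definition of $\zeta_g$, some path \eqref{eq-path} has $\alpha<2\beta L^2$. As this inequality is strict, there is a smooth function $\phi:[0,\infty)\to[0,1]$ with
$$
\phi(0)=0,\qquad \phi=1\ \text{on }[L,\infty),\qquad \alpha\,\phi'^2\le2\beta .
$$
(Round off the corner of $\min\{s/L',1\}$, with $L'$ slightly less than $L$.) Put
$$
g_s=g(\phi(s)),\qquad \bar\gamma=ds^2+g_s .
$$
By the trace condition in \eqref{eq-path}, all the $g_s$ have the same area form as $g$, and every $\Sigma_s$ is minimal for $\bar\gamma$. For $s\ge L$, $g_s$ is a fixed round metric $g_*$ of area $4\pi$.

The Gauss and Riccati equations express the scalar curvature of $\bar\gamma$ as $\bar R=2K_{g_s}-2\p_s\bar H-\bar H^2-|\bar A|^2$. Here the mean curvature $\bar H$ of the slices is zero, and their second fundamental form is $\bar A=\frac12\p_sg_s$. Hence
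\begin{equation}\label{eq-Rbar}
\bar R\ge2\beta-\alpha\,\phi'^2\ge0\ \text{ on }M,\qquad \bar R=2\ \text{ for }s\ge L .
\end{equation}

\medskip
\noindent\underline{Step 2.} \emph{The conformal factor.}
Take a smooth $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,L]$ and $1$ on $[L+\ep,\infty)$. By \eqref{eq-Rbar}, $\bar R\ge2\chi$. Let $u(s)$ solve the linear equation
\begin{equation}\label{eq-ode}
4u''=\chi u,\qquad u(0)=1,\qquad u'(0)=\frac\tau2 .
\end{equation}
As long as $u$ is positive it is convex, so $u'\ge\frac\tau2$ and $u\ge1$ on all of $[0,\infty)$. Define
$$
\gamma=u^4\,(ds^2+g_s).
$$
Since the slices are minimal, $\Delta_{\bar\gamma}u=u''$. The scalar curvature of $\gamma$ is therefore
$$
u^{-5}(\bar Ru-8u'')=u^{-4}(\bar R-2\chi)\ge0,
$$
which is (i). The slice $\Sigma_s$ has metric $u^4g_s$ and mean curvature $4u^{-3}u'>0$. At $s=0$ these are $g$ and $2\tau$, which gives (ii). As $u\ge1$, the differential of $P$ at a point $(s,x)$ does not increase lengths from $\gamma$ to $g_s$. Since $g_s$ and $g$ have the same area form, (iii) follows.

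\medskip
\noindent\underline{Step 3.} \emph{The mass.}
For $s\ge L+\ep$ we have $4u''=u$, so $u^2-4u'^2$ is a constant, which we call $2m_\ep$. The function $r=u^2$ increases to infinity, and in this region
$$
dr^2=4u^2u'^2\,ds^2=r(r-2m_\ep)\,ds^2 .
$$
Thus
$$
\gamma=r^2(ds^2+g_*)=\left(1-\frac{2m_\ep}{r}\right)^{-1}dr^2+r^2g_*
$$
is the Schwarzschild metric of mass $m_\ep$. On $[0,L]$, $u=1+\frac12\tau s$. Across $[L,L+\ep]$, $u$ and $u'$ change by $O(\ep)$, because the coefficient in \eqref{eq-ode} is bounded independently of $\ep$. Evaluating $u^2-4u'^2$ at $s=L+\ep$, we find
$$
2m_\ep=\left(1+\tfrac12\tau L\right)^2-\tau^2+O(\ep)=\theta_o^2-\tau^2+O(\ep).
$$
This proves (iv).
\end{proof}

The Bartnik mass $\mb(\Sigma)$ \cite{Bartnik} is the infimum of the ADM mass over all asymptotically flat $3$-manifolds with nonnegative scalar curvature whose boundary has the data $(g,H_o)$, subject to a non-degeneracy condition. One requires either that the boundary be outer-minimizing, or that there be no closed minimal surface other than possibly the boundary. We verify both conditions, so the choice does not matter.

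\begin{proof}[Proof of Theorem \ref{thm-main} {\rm c)}]
Let $(M,\gamma)$ be as in Proposition \ref{prop-ext}. A surface enclosing $\Sigma_0$ is mapped onto $\Sigma$ by $P$, so $\Sigma_0$ is outer-minimizing by (iii). Any closed surface in $M$ touches a slice from the inside at a point where $s$ is largest. By (ii) and the maximum principle, it is not minimal. Hence $\mb(\Sigma)\le m_\ep$. Letting $\ep\to0$ gives
$$
\mb(\Sigma)\le\frac{r_o}{2}(\theta_o^2-\tau^2)
=\frac{r_o}{2}\left(1+\frac14\zeta_g\tau\right)\zeta_g\tau+\mh(\Sigma),
$$
which contains both assertions of c).
\end{proof}

For a) and b), we use the positive mass theorem \cite{SY,Witten} and the Riemannian Penrose inequality \cite{Bray,HI} in the following standard form.

\begin{thm}\label{thm-corner}
Let $\hat M$ be obtained from a compact $3$-manifold $\Omega$ and an asymptotically flat $3$-manifold $M$ of ADM mass $m$ by identifying $\p M$ isometrically with a component $\Sigma$ of $\p\Omega$. Suppose both pieces have nonnegative scalar curvature and give $\Sigma$ the same mean curvature with respect to the normal pointing into $M$. Let $\Sh=\p\Omega\setminus\Sigma$.
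\begin{enumerate}
\item[(1)] {\rm(\cite[Theorem 1]{Miao02}, \cite[Theorem 3.1]{ST})} If $\Sh=\emptyset$, then $m\ge0$.\footnote{If $\Omega$ is not orientable, one passes to the orientation cover; \cite[Theorem 3.1]{ST} allows several ends.}
\item[(2)] {\rm(\cite[Proposition 3.1]{McM}; see also \cite{Miao09})} If $\Sh\ne\emptyset$ is minimal and outer-minimizing in $\hat M$, then $m\ge\sqrt{|\Sh|/16\pi}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main} {\rm a)} and {\rm b)}]
Form $\hat M$ from $\Omega$ and the manifold $(M,\gamma)$ of Proposition \ref{prop-ext}. If $\Sh=\emptyset$, then $m_\ep\ge0$ by Theorem \ref{thm-corner} (1). Letting $\ep\to0$ gives $\tau\le\theta_o$.

Suppose $\Sh\ne\emptyset$. We check that $\Sh$ is outer-minimizing in $\hat M$. Let $S$ be a surface that bounds a compact region $D$ together with $\Sh$. After a small perturbation, $S$ is transverse to $\Sigma$. For $x\in D\cap\Sigma$, the ray $[0,\infty)\times\{x\}$ must leave $D$, so it meets $S$. Hence $D\cap\Sigma\subset P(S\cap M)$, and (iii) gives $|D\cap\Sigma|\le|S\cap M|$. The piecewise smooth surface $(S\cap\Omega)\cup(D\cap\Sigma)$ encloses $\Sh$ in $\Omega$, and it can be smoothed with an arbitrarily small change of area. By the hypothesis on $\Sh$,
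$$
|\Sh|\le|S\cap\Omega|+|D\cap\Sigma|\le|S\cap\Omega|+|S\cap M|=|S| .
$$
Theorem \ref{thm-corner} (2) now yields $2m_\ep\ge r_h$. Letting $\ep\to0$ gives $r_o(\theta_o^2-\tau^2)\ge r_h$, which is b).
\end{proof}

\begin{remark}
Several ingredients above are borrowed. Traversing a path of metrics slowly to obtain a cylinder with positive scalar curvature is an idea of Gromov and Lawson \cite{GL}. The use of paths with a fixed area form to build extensions is due to Mantoulidis and Schoen \cite{MS}, and reparametrizations like $\phi$ appear in \cite{CCMM,MX19}. The projection in (iii) is a standard calibration, used for collars in \cite{CH}. It is classical that the Schwarzschild metric is conformal to a round cylinder.
\end{remark}

\begin{remark}
The construction also explains the cubic \eqref{eq-cubic}. Let $r_o=1$, and let $\rho=\int_0^su^2$ be the distance to $\Sigma_0$. While $u$ is linear, the area radius of the slices is $u^2=(1+\frac32\tau\rho)^{2/3}$. This is the profile that appears in \cite{MWX} in the limit $m\to-\infty$. There the path is traversed at constant speed in $\rho$ rather than in $s$. If this takes a distance $A$ and $u$ ends at the value $\theta$, then $\theta^3=1+\frac32\tau A$ and $\phi'=u^2/A$. The condition $\alpha\phi'^2\le2\beta$ becomes $A\ge\left(\frac{\alpha}{2\beta}\right)^{1/2}\theta^2$. Taking equality and optimizing over paths gives \eqref{eq-cubic}.
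\end{remark}

\section{An application of Theorem \ref{thm-main}}\label{sec-app}

The following corollary contains Theorems 1.2 and 1.4 of \cite{MWX}, with $\frac45$ in place of the constant $\frac{\sqrt2}{3}$. For the first of these, note that $r_h\le r_o$, because $\Sigma$ encloses $\Sh$.

\begin{cor}
In the setting of Theorem \ref{thm-MWX}, let $\lambda$ denote either $r_h/r_o$ or $2\mb(\Sigma)/r_o$. If $\zeta_g<\frac45\min\{\lambda,1\}$, then $\mh(\Sigma)>0$.
\end{cor}

\begin{proof}
By Theorem \ref{thm-main}, $\lambda\le q(\tau)$, where $q(x)=(1+\frac12\zeta_gx)^2-x^2$. Since $\zeta_g<1$, $q$ is decreasing on $[1,\infty)$. If $\tau\ge1$, we would have
$$
\lambda\le q(1)=\zeta_g+\tfrac14\zeta_g^2\le\tfrac54\zeta_g<\lambda .
$$
Hence $\tau<1$, that is, $\mh(\Sigma)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bartnik} R. Bartnik, \emph{New definition of quasilocal mass}, Phys. Rev. Lett. \textbf{62} (1989), 2346--2348.

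\bibitem{Bray} H. L. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

\bibitem{CCMM} A. J. Cabrera Pacheco, C. Cederbaum, S. McCormick and P. Miao, \emph{Asymptotically flat extensions of CMC Bartnik data}, Class. Quantum Grav. \textbf{34} (2017), 105001.

\bibitem{CH} A. Chau and L. K. Han, \emph{Bartnik mass of surfaces under a spectral non-negativity condition}, arXiv:2606.21816.

\bibitem{CM} A. Chau and A. Martens, \emph{On the Bartnik mass of non-negatively curved CMC spheres}, arXiv:2102.03632.

\bibitem{CY} D. Christodoulou and S.-T. Yau, \emph{Some remarks on the quasi-local mass}, Contemp. Math. \textbf{71} (1988), 9--14.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

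\bibitem{Hawking} S. W. Hawking, \emph{Gravitational radiation in an expanding universe}, J. Math. Phys. \textbf{9} (1968), 598--604.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{MS} C. Mantoulidis and R. Schoen, \emph{On the Bartnik mass of apparent horizons}, Class. Quantum Grav. \textbf{32} (2015), 205002.

\bibitem{McM} S. McCormick and P. Miao, \emph{On a Penrose-like inequality in dimensions less than eight}, Int. Math. Res. Not. (2019), 2069--2084; arXiv:1701.04805.

\bibitem{Miao02} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{Miao09} P. Miao, \emph{On a localized Riemannian Penrose inequality}, Comm. Math. Phys. \textbf{292} (2009), 271--284.

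\bibitem{MP} P. Miao and A. Piubello, \emph{Estimates of the Bartnik mass}, arXiv:2303.13633.

\bibitem{MWX} P. Miao, Y. Wang and N. Xie, \emph{On Hawking mass and Bartnik mass of CMC surfaces}, arXiv:1809.04056.

\bibitem{MX16} P. Miao and N. Xie, \emph{On compact $3$-manifolds with nonnegative scalar curvature with a CMC boundary component}, arXiv:1610.07513.

\bibitem{MX19} P. Miao and N. Xie, \emph{Bartnik mass via vacuum extensions}, arXiv:1907.02039.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.

\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

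\end{thebibliography}

\end{document}
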